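\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mb}{\overline M}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\baselineskip=15pt

\title[Brauer group and parabolic bundles in any genus]{Brauer groups of moduli spaces of parabolic bundles in any genus and for any weights}
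\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a moduli space of stable parabolic vector bundles with fixed determinant on a smooth complex projective curve of genus $g$. Let $m$ be the greatest common divisor of the rank, the degree and the multiplicities. We determine $\Br(M)$ with no restriction on the genus, the rank or the weights. For $g\geq1$ it is $\ZZ/m\ZZ$ outside an explicit list of cases, in which it is $(\ZZ/2\ZZ)^5$, $(\ZZ/2\ZZ)^3$, $(\QQ/\ZZ)^2$ or $(\QQ/\ZZ)^2\oplus\ZZ/2\ZZ$. For $g=0$ it is the direct sum of $\ZZ/m\ZZ$ and the group of solutions in $\QQ/\ZZ$ of a finite linear system. The second summand vanishes for generic weights, but can contain arbitrarily many copies of $\QQ/\ZZ$. We also compute, in all cases, the Brauer group of the smooth locus of the semistable moduli space.
\end{abstract}

\maketitle

\section{Introduction}

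We work over $\CC$. For a smooth quasi--projective variety $Y$, the Brauer group $\Br(Y)$ equals $H^2_{\text{\'et}}(Y,\Gm)$, and every Brauer--Severi variety over $Y$ has a class in it. Restriction to a dense open subset is injective on Brauer groups. By purity it is bijective if the part removed has codimension at least two \cite{Gr}. Removing a divisor can enlarge the group, and this is the phenomenon that we have to control.

Let $X$ be a connected smooth projective curve of genus $g\geq0$. Choose an integer $n\geq2$, a line bundle $L$ of degree $d$, and distinct points $p_1,\dots,p_\ell\in X$, where $\ell\geq0$. At $p_i$ choose real weights and positive integral multiplicities
$$
0\leq\alpha_{i,1}<\dots<\alpha_{i,k_i}<1,\qquad r_{i,1}+\dots+r_{i,k_i}=n .
$$
A point with $k_i=1$ has no effect on the moduli problem, so we discard such points and take $k_i\geq2$. Put
$$
m=\gcd\bigl(n,\,d,\,\text{all }r_{i,j}\bigr),\qquad
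\mu=\frac1n\Bigl(d+\sum_{i,j}r_{i,j}\alpha_{i,j}\Bigr).
$$
Let $\Mb$ be the moduli space of semistable parabolic bundles with these data and with determinant $L$. It is a normal projective variety, and its stable locus $M$ is smooth \cite{MS}. We assume only that $M$ is nonempty. Fix $x_0\in X$, and let $\beta\in\Br(M)$ be the class of the restriction $\mathbb P_{x_0}$ of the universal projective bundle to $\{x_0\}\times M$.

Biswas and Dey \cite{BD} showed that $\Br(M)=\langle\beta\rangle\cong\ZZ/m\ZZ$ if $g\geq3$, or if $g=2$ and $n\geq3$. We remove these hypotheses.

\begin{theorem}\label{main}
The class $\beta$ generates a direct summand of $\Br(M)$ of order $m$.

\smallskip\noindent
{\rm(1)} If $g\geq1$, then $\Br(M)\cong\ZZ/m\ZZ$, with exactly the following exceptions.
\begin{itemize}
\item[(a)] If $g=2$, $n=2$, $\ell=0$ and $d$ is even, then $\Br(M)\cong(\ZZ/2\ZZ)^5$.

\item[(b)] If $g=1$, $n=4$, $\ell=1$, the multiplicities are $(2,2)$ and $d$ is even, then $\Br(M)\cong(\ZZ/2\ZZ)^3$.

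\item[(c)] Suppose that $g=1$ and that, for some indices $j_1,\dots,j_\ell$, the numbers
$$
e=\sum_i(n-r_{i,j_i}),\qquad \nu=\mu-\sum_i\alpha_{i,j_i}
$$
satisfy either $e=2$ and $\nu\in\ZZ$, or $e=1$ and $\nu\in\frac12+\ZZ$. Then $m=1$, and
$$
\Br(M)\cong
\begin{cases}
(\QQ/\ZZ)^2\oplus\ZZ/2\ZZ&\text{if $e=2$, $n$ is odd and $(\ell,n)\neq(1,3)$},\\
(\QQ/\ZZ)^2&\text{otherwise}.
\end{cases}
$$
\end{itemize}

\noindent
{\rm(2)} If $g=0$, then $\Br(M)\cong\ZZ/m\ZZ\oplus K$, where $K$ is the group of solutions in $\QQ/\ZZ$ of the finite linear system \eqref{K1}, \eqref{K2}. We have $K=0$ if $n=2$, and also for all weights outside a finite union of hyperplanes. For every $n$ there are parabolic data at four points with $K\cong(\QQ/\ZZ)^{(n-1)(n-2)/2}$.
\end{theorem}

For special weights in genus zero the answer is thus an exact finite description rather than a closed formula. The coefficients of the system are the classes of explicit cycles.

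All the additional classes are ramified along $\Mb\setminus M$. On the smooth locus $\Mb^{\rm sm}$ the answer is uniform.

\begin{theorem}\label{smooth}
For all $g\geq0$ and all weights, $\Br(\Mb^{\rm sm})=\langle\beta\rangle\cong\ZZ/m\ZZ$, unless $m=2$ and $\dim M=5-g$. In that case $\Br(\Mb^{\rm sm})=0$.
\end{theorem}

The theorem of \cite{BD} rests on the computation for ordinary vector bundles in \cite{BBGN}. It has since been extended to real and nodal curves \cite{BB} and to other structure groups \cite{Pa,BCD,BC}, always for $g\geq2$. The general theorem of Reineke and Schr\"oer on quiver moduli \cite{RS} assumes that the non--stable locus has codimension at least two. For $g=n=2$ and $\ell\geq1$ such a bound is supplied by \cite{BB}. In case (a), $M$ is the complement of a Kummer quartic in $\mathbb P^3$ \cite{NR}, which gives another way to compute its Brauer group; the class $\beta$ on it is studied in \cite{HR}. So the main new content lies in genus zero and one, where the codimension bound fails. The geometry of some of these spaces in genus one and rank at most three is described in \cite{FV,AKL}.

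Our proof does not use the results of \cite{BD} or \cite{BBGN}. We treat the unstable bundles by the method of Atiyah and Bott \cite{AB}, which Nitsure applied to parabolic bundles \cite{Ni}. We then compute residues along the strictly semistable locus, in the spirit of Artin and Mumford \cite{AM}. Sorting the bundles by their socles reduces this computation to a finite one.

\section{The moduli stack of parabolic bundles}\label{stack}

All parabolic bundles will have weights among the $\alpha_{i,j}$, with zero multiplicities allowed. A \emph{type} is an integer vector $a=(n(a),d(a),r_{i,j}(a))$ with $\sum_jr_{i,j}(a)=n(a)$ for each $i$. A parabolic bundle has a type $a$ and a parabolic slope $\mu(a)$. Let $v$ be the type fixed in the introduction. Then $\mu(v)=\mu$, and $m$ is the largest integer dividing $v$.

We write $\Hom$ and $\Ext^1$ for the cohomology groups of the sheaf of parabolic homomorphisms. For $A,B$ of types $a,b$, Riemann--Roch shows that $\dim\Hom(A,B)-\dim\Ext^1(A,B)$ equals
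$$
\chi(a,b)=(1-g)n(a)n(b)+n(a)d(b)-n(b)d(a)-\sum_i\sum_{j>k}r_{i,j}(a)r_{i,k}(b).
$$
With $\{\,\cdot\,\}$ denoting the fractional part, this gives
\begin{gather}
-\chi(a,b)=n(a)n(b)\bigl(g-1+\mu(a)-\mu(b)\bigr)+\sum_{i,j,k}r_{i,j}(a)r_{i,k}(b)\{\alpha_{i,k}-\alpha_{i,j}\},\label{chi}\\
-\chi(a,b)-\chi(b,a)=2n(a)n(b)(g-1)+\sum_i\sum_{j\neq k}r_{i,j}(a)r_{i,k}(b).\label{sym}
\end{gather}

Let $\cC$ be the abelian category of semistable parabolic bundles of slope $\mu$. Its objects have finite length, and its simple objects are the stable bundles. The word \emph{subobject} always refers to $\cC$. A type is \emph{effective} if it is the type of an object of $\cC$, possibly zero. It is \emph{stable} if it is the type of a simple object. Let $\cM_a$ be the stack of objects of $\cC$ of type $a$.

We use the following standard facts (see \cite{MS,Ni,Yo}). The stack of all parabolic bundles of type $a$ is smooth and irreducible, of dimension $-\chi(a,a)$. The stack of extensions $0\to A\to E\to B\to0$ is a vector bundle stack of relative dimension $-\chi(b,a)$ over the stack of pairs $(A,B)$, and so has the same cohomology. The map that retains only $E$ is representable, and its differential has kernel $\Hom(A,B)$ and cokernel $\Ext^1(A,B)$. When $a$ and $b$ have slope $\mu$, this map is projective over the semistable locus.

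Tensor product with $J=\Pic^0(X)$ shows that on each of these stacks the map $E\mapsto\det E$ to the Picard variety is \'etale locally a product. Fixing $\det E$ therefore lowers dimensions by $g$ and preserves smoothness, codimensions and normal bundles. It also preserves irreducibility, because the tuples $(A_1,\dots,A_k)$ with a given product of determinants fiber over a $J^{k-1}$--torsor with irreducible fibers. Let
$$
\cP^{s}\subset\cP^{ss}\subset\cP
$$
be the stacks of stable, semistable and all parabolic bundles of type $v$ whose determinant is the point $L\in\Pic^d(X)$. Put $Z=\cP^{ss}\setminus\cP^s$.

Cohomology means singular cohomology, and $\Lambda=\QQ/\ZZ$. As in \cite{EG}, in a bounded range of degrees a quotient stack $[R/G]$ may be replaced by a variety $(R\times U)/G$. Here $U$ is an open subset of a representation, with free action and with complement of large codimension. Cycles and function fields of stacks are understood on such a variety. For a smooth stack $\mathcal Y$ of this kind, the Kummer sequence identifies $\Br(\mathcal Y):=H^2_{\text{\'et}}(\mathcal Y,\Gm)_{\rm tors}$ with
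$$
H^2(\mathcal Y,\Lambda)/(\Pic(\mathcal Y)\otimes\Lambda).
$$

The map $\cP^s\to M$ is a $\Gm$--gerbe. Its class is $\pm\beta$, since the vector bundle $E_{x_0}$ has weight one. The Brauer group of a $\Gm$--gerbe with torsion class is the Brauer group of the base modulo that class \cite{Sh}. Hence
\begin{equation}\label{gerbe}
\Br(\cP^s)=\Br(M)/\langle\beta\rangle .
\end{equation}

\begin{lemma}\label{AB}
The ring $H^*(\cP,\ZZ)$ is torsion--free, with $H^1=0$ and $H^3\cong\ZZ^{2g}$. The group $H^2$ is generated by the first Chern classes of
\begin{equation}\label{taut}
\det E_{x_0},\qquad \det R\Gamma(X,E),\qquad \det\gr_jE_{p_i}.
\end{equation}
\end{lemma}

\begin{proof}
By the Leray--Hirsch theorem for flag bundles we may assume $\ell=0$. The stack of bundles of rank $n$ and degree $d$ has the homotopy type of a component of ${\rm Map}(X,BU(n))$. It is shown in \cite[\S2]{AB} that this space is built from $BU(n)$, $U(n)^{2g}$ and $\Omega SU(n)$ by fibrations satisfying Leray--Hirsch over $\ZZ$. Fixing the determinant amounts to passing to the universal cover. This replaces $U(n)^{2g}$ by $SU(n)^{2g}$, and Leray--Hirsch still applies because $H^*(U(n))\to H^*(SU(n))$ is onto. The first sentence follows, and $H^2$ has rank two.

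Let $\Gm$ scale a line bundle summand of degree $k$ in a decomposable bundle. The first two line bundles in \eqref{taut} then have weights $1$ and $k+1-g$. Two consecutive values of $k$ give a unimodular matrix, so these two classes form a basis of $H^2$.
\end{proof}

Let $\theta$ be an additive integer valued function on types with $\theta(v)=0$. Let $\cP^\theta\subset\cP^{ss}$ be the open substack of bundles having no subobject on which $\theta$ is positive. It contains $\cP^s$, and $\cP^0=\cP^{ss}$.

\begin{proposition}\label{perfect}
The ring $H^*(\cP^\theta,\ZZ)$ is a torsion--free quotient of $H^*(\cP,\ZZ)$. In particular, $\Br(\cP^\theta)=0$.
\end{proposition}

\begin{proof}
Stratify $\cP\setminus\cP^{ss}$ by Harder--Narasimhan type. Stratify $\cP^{ss}$ by Harder--Narasimhan type in $\cC$ for the slope $\theta(a)/n(a)$. The open stratum is $\cP^\theta$. Any other stratum $\cS$ is smooth and has the cohomology of the stack $\cS'$ of its graded pieces $(E_1,\dots,E_k)$. Its normal bundle restricts on $\cS'$ to $\bigoplus_{i<j}\Ext^1(E_i,E_j)$. By \eqref{chi}, only finitely many strata have codimension below a given bound.

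Fix a prime $p$. Scaling the $E_i$ defines a map $B\Gm^k\times\cS'\to\cS'$, and hence an injective ring homomorphism
$$
H^*(\cS',\FF_p)\longrightarrow H^*(\cS',\FF_p)[z_1,\dots,z_k].
$$
The image of the Euler class of the normal bundle has as its leading form a product of factors $z_j-z_i$. So the Euler class is not a zero divisor. Therefore the Gysin sequences of the stratification break into short exact sequences. It follows that $H^*(\cP,\FF_p)\to H^*(\cP^\theta,\FF_p)$ is onto, and that
\begin{equation}\label{betti}
\dim H^q(\cP,\FF_p)=\sum_{\text{all strata }\cS}\dim H^{q-2\operatorname{codim}\cS}(\cS,\FF_p).
\end{equation}

By Lemma \ref{AB}, the map $H^*(\cP,\ZZ)\to H^*(\cP^\theta,\FF_p)$ is onto for every $p$. This gives the first assertion. Hence $H^2(\cP^\theta,\Lambda)=H^2(\cP^\theta,\ZZ)\otimes\Lambda$, and this group comes from the line bundles \eqref{taut}.
\end{proof}

Line bundles on $\cP^s$ extend to $\cP^{ss}$. So by Proposition \ref{perfect} the image of $H^2(\cP^{ss},\Lambda)$ in $H^2(\cP^s,\Lambda)$ is exactly $\Pic(\cP^s)\otimes\Lambda$. The localization sequence and \eqref{gerbe} now give
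\begin{equation}\label{loc}
\Br(M)/\langle\beta\rangle\cong\ker\bigl(H^3_Z(\cP^{ss},\Lambda)\longrightarrow H^3(\cP^{ss},\Lambda)\bigr).
\end{equation}

\section{Strictly semistable bundles}\label{strict}

In this section we compute $H^3_Z(\cP^{ss},\Lambda)$. Let $S(v)$ be the finite set of stable types $t\neq v$ such that $v-t$ is effective. Put
$$
c(t)=-\chi(t,v-t),\qquad \Sigma(v)=\{t\in S(v)\mid c(t)=1\}.
$$
The set $\Sigma(s)$ is defined in the same way for any stable type $s$.

For $t\in S(v)$, let $\cF_t$ be the stack of pairs $T\subset E$, where $E\in\cP^{ss}$ and $T$ is a subobject of type $t$. Let $f_t:\cF_t\to\cP^{ss}$ be the projection and $D_t$ its image. More generally, let $\cG_{t_1,\dots,t_k}$ parametrize bundles $E\in\cP^{ss}$ with subobjects $T_1,\dots,T_k$ of the indicated types whose sum is direct. This stack is nonempty exactly when $v-\sum t_i$ is effective. It is then a stack of extensions by $\bigoplus T_i$, so it is smooth and irreducible, and
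\begin{equation}\label{dim}
\dim\cG_{t_1,\dots,t_k}=\dim\cP-c(t_1)-\dots-c(t_k).
\end{equation}
Note that $\cG_t=\cF_t$.

The socle of an object is the sum of its simple subobjects. Call a point $T\subset E$ of $\cF_t$ \emph{ordinary} if $T$ is simple and equal to the socle of $E$. Call an irreducible closed subset ordinary if its general point is.

\begin{lemma}\label{socle}
For every $t\in S(v)$ we have $c(t)\geq1$, and $\cF_t$ is ordinary. Each ordinary subset of $\coprod_t\cF_t$ maps birationally onto its image in $\cP^{ss}$, and different ordinary subsets have different images. In particular, the prime divisors contained in $Z$ are the $D_s$ with $s\in\Sigma(v)$, and these are distinct.
\end{lemma}

\begin{proof}
There are no nonzero maps between simple objects of types $t$ and $v$. Hence $c(t)=\chi(t,t)-\chi(t,v)\geq\chi(t,t)$, which settles the case $\chi(t,t)=1$. Otherwise there are infinitely many simple objects $T$ of type $t$. Given $Q\in\cM_{v-t}$, we can then choose $T$ with $\Hom(T,Q)=0$, and $c(t)=\dim\Ext^1(T,Q)$. If this were zero, every small deformation of $T\oplus Q$ would have a subobject of type $t$. That is impossible, because the stable bundles are dense.

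At a general point of $\cF_t$ the object $T$ is simple. If it is not the socle, the point comes from some $\cG_{t,t'}$, and this stack has smaller dimension by \eqref{dim}. So $\cF_t$ is ordinary. A bundle has at most one ordinary preimage in $\coprod_t\cF_t$, which gives the second assertion. Finally, $Z=\bigcup_tD_t$, and $D_t$ has codimension $c(t)$.
\end{proof}

The lemma holds equally without fixing the determinant. We now define three families of cycles, all of dimension $\dim\cP-2$.

Let $s\in\Sigma(v)$ and $t\in\Sigma(s)$. Then $t\in S(v)$. Consider the irreducible stack $\cF_{t,s}$ of chains of subobjects $T\subset A\subset E$ of types $t,s,v$, with $E\in\cP^{ss}$. Denote the push--forwards of its fundamental cycle by
$$
\Delta_{t,s}\ \text{ on }\cF_s,\qquad \nabla_{t,s}\ \text{ on }\cF_t .
$$

Let $\Pi$ be the set of pairs $(s,s')\in\Sigma(v)^2$ with $v-s-s'$ effective, excluding the pairs $(s,s)$ with $\chi(s,s)=1$. For $(s,s')\in\Pi$, let $\Gamma_{s,s'}$ be the closure of the image of $\cG_{s,s'}\to\cF_s$.

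Take unknowns $x_{t,s}\in\Lambda$, for $s\in\Sigma(v)$ and $t\in\Sigma(s)$, and $y_{s,s'}\in\Lambda$, for $(s,s')\in\Pi$. Define $K$ to be the group of solutions of the equations
\begin{equation}\label{K1}
y_{s,s'}+y_{s',s}=0\qquad\text{for }(s,s')\in\Pi
\end{equation}
and, for every $t\in S(v)$ with $c(t)\leq2$,
\begin{equation}\label{K2}
\sum_{t'}x_{t',t}[\Delta_{t',t}]+\sum_sy_{t,s}[\Gamma_{t,s}]=\sum_sx_{t,s}[\nabla_{t,s}]
\quad\text{in }H^{4-2c(t)}(\cF_t,\Lambda).
\end{equation}
Each sum runs over the unknowns that exist. Thus for $c(t)=2$ the left side is empty, and $[\nabla_{t,s}]$ is the degree of $\cF_{t,s}\to\cF_t$.

\begin{proposition}\label{residue}
There is an exact sequence
$$
0\longrightarrow\bigoplus_{s\in\Sigma(v)}H^1(\cF_s,\Lambda)\longrightarrow H^3_Z(\cP^{ss},\Lambda)\longrightarrow K\longrightarrow0,
$$
in which the first map is the sum of the Gysin maps $f_{s*}$.
\end{proposition}

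\begin{proof}
The coniveau spectral sequence with supports \cite{BO} identifies $H^3_Z(\cP^{ss},\Lambda)$ with the kernel of the residue map
$$
\bigoplus_{s\in\Sigma(v)}H^1(\CC(D_s),\Lambda)\longrightarrow\bigoplus_{\operatorname{codim}W=2}\Lambda .
$$
Since $\cF_s\to D_s$ is a resolution of singularities, this map is computed by taking residues on $\cF_s$ and pushing forward. On $\cF_s$ there is the exact sequence
$$
0\to H^1(\cF_s,\Lambda)\to H^1(\CC(D_s),\Lambda)\to{\rm Div}(\cF_s)\otimes\Lambda\to H^2(\cF_s,\Lambda).
$$
So the first map of the proposition is injective. Its cokernel is the group of families $\xi_s\in{\rm Div}(\cF_s)\otimes\Lambda$ such that each $\xi_s$ has cohomology class zero and $\sum_sf_{s*}\xi_s=0$ as a cycle.

We list the prime divisors of $\cF_s$ that are not ordinary. Let $A\subset E$ be a general point of one. Suppose first that $A$ is not simple. The map $\cF_s\to\cM_s$ is smooth and surjective, with irreducible fibers. By Lemma \ref{socle} for $\cM_s$, the divisors of this kind are precisely the $\Delta_{t,s}$, and these are distinct and reduced.

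Suppose next that $A$ is simple. By \eqref{dim} the divisor is dominated, with generically finite fibers, by some $\cG_{s,s'}$ with $s'\in\Sigma(v)$. At a general point of any nonempty $\cG_{s,s'}$, the subobjects $A,A'$ are simple. Their sum is the socle of $E$, by \eqref{dim} for $k=3$. If $s=s'$ and $\chi(s,s)=1$, then $A\cong A'$, and the fibers over $\cF_s$ have positive dimension. In all other cases $A\not\cong A'$, so these are the only two simple subobjects of $E$. The divisors of this kind are therefore the $\Gamma_{s,s'}$ with $(s,s')\in\Pi$. Their images in $\cP^{ss}$ correspond bijectively to the unordered pairs $\{s,s'\}$, and differ from the images of ordinary subsets. The degree of $\Gamma_{s,s'}$ over its image is $1$ if $s\neq s'$, and $2$ if $s=s'$.

We claim that each $\nabla_{t,s}$ is zero or a multiple of an ordinary subset. At a general point $T\subset A\subset E$ of $\cF_{t,s}$, the object $T$ is simple and is the socle of $A$. Any other simple subobject of $E$, say of type $t'$, would meet $A$ in zero. Then $\Delta_{t,s}$ would be dominated by the locus in $\cG_{s,t'}$ where $A$ is not simple. That locus has dimension at most $\dim\cP-3$, which proves the claim.

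Now write
$$
\xi_s=\sum_tx_{t,s}\Delta_{t,s}+\sum_{s'}y_{s,s'}\Gamma_{s,s'}+\xi_s^{\rm ord},
$$
where $\xi_s^{\rm ord}$ involves only ordinary divisors. Put $\xi_t^{\rm ord}=0$ if $c(t)\geq2$. We have $f_{s*}\Delta_{t,s}=f_{t*}\nabla_{t,s}$. By the above and Lemma \ref{socle}, the cycle $\sum f_{s*}\xi_s$ vanishes if and only if \eqref{K1} holds and
$$
\xi_t^{\rm ord}=-\sum_sx_{t,s}\nabla_{t,s}\qquad\text{for all }t\in S(v).
$$
For $c(t)\geq3$ both sides are zero. For $c(t)=2$ this is \eqref{K2}. For $c(t)=1$ it determines $\xi_t^{\rm ord}$, and then the condition $[\xi_t]=0$ is \eqref{K2}.
\end{proof}

\begin{lemma}\label{split}
In every element of $K$, we have $y_{s,s'}=0$ whenever $s+s'=v$.
\end{lemma}

\begin{proof}
A general point of $\Gamma_{s,s'}$ is $A\subset A\oplus A'$, with $A,A'$ simple and non--isomorphic. It lies on none of the other divisors in \eqref{K2} for $t=s$. Scaling $A$ acts with weight one on the normal line $\Ext^1(A',A)$ of $\Gamma_{s,s'}$. Restricting \eqref{K2} to the resulting $B\Gm$ gives $y_{s,s'}=0$.
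\end{proof}

\section{The class of the universal projective bundle}\label{class}

The line bundles \eqref{taut} have weights $n$, $d+n(1-g)$ and $r_{i,j}$ for the scalar automorphisms. So $\cP^s$ carries a line bundle of weight $m$, and $m\beta=0$. For the rest of this section assume $m\geq2$, and put
$$
w=v/m,\qquad h=1-\chi(w,w).
$$
Then $\dim M=m^2(h-1)+1-g$. The exceptional case of Theorem \ref{smooth} is therefore $m=h=2$.

The next lemma adapts an argument for quivers, given in \cite{BPT} and based on \cite{Sc}.

\begin{lemma}\label{fraction}
The type $w$ is stable, and $h\geq2$.
\end{lemma}

\begin{proof}
Suppose that every parabolic bundle $F$ of type $w$ has a nonzero proper subbundle $A$ of slope at least $\mu$. There are only countably many types, so for one type of $A$ the map $(A\subset F)\mapsto F$ is dominant. Generic smoothness gives a pair with $\Ext^1(A,F/A)=0$. Then $A^{\oplus m}$ extends to every small deformation of $F^{\oplus m}$. This contradicts the density of the stable bundles of type $v$. Thus $w\in S(v)$, and Lemma \ref{socle} gives $(m-1)(h-1)=c(w)\geq1$.
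\end{proof}

Choose a stable $F$ of type $w$ with $(\det F)^{\otimes m}\cong L$.

\begin{proposition}\label{local}
The point $F^{\oplus m}\in\Mb$ has a contractible analytic neighborhood $U$ such that $H^3(U\cap M,\ZZ)_{\rm tors}$ is cyclic of order $m$, generated by the image of $\beta$ under the Bockstein map. If $m=h=2$, then $U$ can be taken smooth.
\end{proposition}

\begin{proof}
The automorphism group of $F^{\oplus m}$ is ${\rm GL}_m$. Its space of infinitesimal deformations with fixed determinant is the representation $V=\mathfrak{sl}_m^{\oplus h}\oplus\CC^{h-g}$. By Luna's slice theorem \cite{Lu}, the map $\cP^{ss}\to\Mb$ is isomorphic, over a neighborhood $U$ of $F^{\oplus m}$, to $[V/{\rm GL}_m]\to V/\!\!/{\rm GL}_m$ over a neighborhood of the vertex. The stable points form the set $V^s$ where the $h$ matrices have no common proper nonzero invariant subspace.

Using the scaling of $V$, we may take $U$ contractible and $U\cap M$ homotopy equivalent to $Y=V^s/{\rm PGL}_m$. Up to sign, the image of $\beta$ is the obstruction to lifting the structure group of $V^s\to Y$ to ${\rm GL}_m$.

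The tuples with an invariant subspace of dimension $k$ have codimension at least $(h-1)k(m-k)$. So $V^s$ is $2$--connected unless $m=h=2$. In that situation $Y\to B{\rm PGL}_m$ is an isomorphism on $H_2$, and hence on the torsion of $H^3$. The latter group is $\ZZ/m\ZZ$, generated by the obstruction class.

Now let $m=h=2$. The Gram matrix of the trace form identifies $\mathfrak{sl}_2^{\oplus2}/\!\!/{\rm PGL}_2$ with the space of symmetric $2\times2$ matrices, so $U$ is smooth. A pair is stable exactly when it spans a nondegenerate plane $W\subset\mathfrak{sl}_2$. Thus $Y$ has the homotopy type of $U(2)/O(2)$, the non--orientable $S^2$--bundle over the circle, and $H^3(Y,\ZZ)=\ZZ/2\ZZ$. Under ${\rm PGL}_2={\rm SO}_3$, our bundle is $W\oplus\det W$. Its obstruction class reduces modulo $2$ to the Stiefel--Whitney class
$$
{\rm w}_3(W\oplus\det W)={\rm w}_1(W)\,{\rm w}_2(W).
$$
This is nonzero, since ${\rm w}_1(W)$ is dual to the fiber $SU(2)/SO(2)$, on which $W$ has Euler number $\pm1$.
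\end{proof}

We obtain a homomorphism $\Br(M)\to\ZZ/m\ZZ$ sending $\beta$ to a generator. As $m\beta=0$, this proves the first assertion of Theorem \ref{main}.

\section{The smooth locus of the semistable moduli space}

We prove Theorem \ref{smooth}. The first step is to choose $\theta$ so that $\cP^\theta$ avoids the divisors that are contracted in $\Mb$. The passage from line bundles to additive functions follows King \cite{Ki}.

\begin{lemma}\label{contract}
Let $D$ be the sum of those divisors $D_s$ whose image in $\Mb$ has codimension at least two. There is a $\theta$ with $\cP^\theta\cap D=\emptyset$.
\end{lemma}

\begin{proof}
By Proposition \ref{perfect}, $\mathcal O(-D)$ has the same Chern class as a product of powers of the line bundles \eqref{taut}. So there is an additive function $\theta$ with the following property. If $\Gm$ acts on $E=\bigoplus E_k\in\cP^{ss}$ with weight $k$ on $E_k$, then it acts on the fiber of $\mathcal O(-D)$ with weight $\sum k\,\theta(E_k)$. We have $\theta(v)=0$, because $\mathcal O(-D)$ is trivial on $\cP^s$.

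Write $\cP^{ss}=[R/G]$, with $G$ a general linear group and with good quotient $q:R\to\Mb$. Let $x\in R$ represent a bundle $E\in D$, and let $U$ be an affine neighborhood of $q(x)$. An invariant section of $\mathcal O(kD)$ over $q^{-1}(U)$ defines a regular function on $U\setminus q(D)$. By normality this function extends to $U$. For $k>0$ the section therefore vanishes at $x$.

Consider a nonzero vector over $x$ in the affine $G$--variety $\mathcal O(-D)|_{q^{-1}(U)}$. Invariant functions do not separate it from the zero vector over $x$, so its orbit closure meets the zero section. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke}, some one--parameter subgroup has its limit in the zero section. This subgroup defines a decreasing filtration $E^{\geq k}$ of $E$ whose associated graded $\bigoplus E_k$ is semistable, so the $E^{\geq k}$ are subobjects. Its weight on the limit fiber is positive. Hence
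$$
\sum_k\theta(E^{\geq k})=\sum_kk\,\theta(E_k)>0,
$$
and $E\notin\cP^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Take $\theta$ as in Lemma \ref{contract}. The preimage in $\cP^\theta$ of the singular locus of $\Mb$ then contains no divisor. By purity and Proposition \ref{perfect}, the preimage of $\Mb^{\rm sm}$ in $\cP^\theta$ has trivial Brauer group. This preimage contains $\cP^s$, so \eqref{gerbe} gives
\begin{equation}\label{upper}
\Br(\Mb^{\rm sm})\subset\langle\beta\rangle .
\end{equation}

It remains to decide, for $m\geq2$, whether $\beta$ extends to $\Mb^{\rm sm}$. If $m=h=2$, it does not, since the set $U$ of Proposition \ref{local} is smooth and contractible.

Assume $(m,h)\neq(2,2)$. Call the weights \emph{generic} if every type $a$ with $\mu(a)=\mu(v)$, $0<n(a)<n$ and $0\leq r_{i,j}(a)\leq r_{i,j}$ is proportional to $v$. This holds outside finitely many hyperplanes. Choose generic weights close to the given ones, and let $M'\subset\Mb'$ be their moduli spaces. There is a birational morphism $\Mb'\to\Mb$ which is the identity on $M$ \cite{BH}. As $\Mb$ is normal, it is an isomorphism away from a subset of $\Mb$ of codimension at least two.

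A point of $\Mb'\setminus M'$ is a sum of $k\geq2$ stable bundles of types $m_1w,\dots,m_kw$. Such points have codimension at least
$$
2(h-1)\sum_{i<j}m_im_j-(k-1),
$$
which is at least three because $(m,h)\neq(2,2)$. The class $\beta$ is defined on $M'$, and so in codimension one on $\Mb$. By purity it extends to $\Mb^{\rm sm}$.
\end{proof}

\section{The projective line}

Let $g=0$. Then $H^3(\cP^{ss},\Lambda)=0$ by Lemma \ref{AB} and Proposition \ref{perfect}. These two results, with $\theta=0$, apply to every effective type of rank at least two, while in rank one the stack is $B\Gm$. Since $\cF_t$ has the cohomology of $\cM_t\times\cM_{v-t}$, we get $H^1(\cF_t,\Lambda)=0$, and $H^2(\cF_t,\ZZ)$ is free of finite rank. Thus \eqref{K1}, \eqref{K2} is a finite linear system with integer coefficients. By \eqref{loc}, Proposition \ref{residue} and Section \ref{class},
$$
\Br(M)\cong\ZZ/m\ZZ\oplus K .
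$$

For generic weights, $S(v)$ consists of multiples $kw$ of $w=v/m$, and $c(kw)$ is divisible by $k(m-k)$. So either $\Sigma(v)$ is empty, or $v=2w$, $\Sigma(v)=\{w\}$ and $\Sigma(w)=\emptyset$. For $n=2$, all elements of $\Sigma(v)$ have rank one. In both situations there are no unknowns $x_{t,s}$, and Lemma \ref{split} gives $K=0$.

The following example completes the proof of Theorem \ref{main}(2).

\begin{proposition}
For each $n\geq2$ there are parabolic data at four points of $\mathbb P^1$ with $m=1$ and $M\cong\Gm^{n-1}$. For these data, $\Br(M)\cong\Lambda^{(n-1)(n-2)/2}$.
\end{proposition}

\begin{proof}
Take $L=\mathcal O$ and $0<\varepsilon\ll\kappa\ll1$. At $p_1$ and $p_2$ take full flags with weights $0,\kappa,\dots,(n-1)\kappa$. At $p_3$ take a line $l$, and at $p_4$ a hyperplane $H$, in both cases with weights $0,\varepsilon$. Slopes are then compared lexicographically: first the ordinary slope, then the coefficient of $\kappa$, then that of $\varepsilon$. So a stable bundle has underlying bundle $\mathcal O^{\oplus n}$, and only constant subspaces $W\subset\CC^n$ need to be tested.

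Choose a basis adapted to both full flags. Testing the coordinate lines shows that the two flags must be opposite. For opposite flags, the parabolic structure at $p_1,p_2$ alone gives a direct sum of $n$ non--isomorphic line bundles of equal slope. So the coefficient of $\kappa$ in the slope of $W$ is at most that of $\CC^n$, with equality exactly for coordinate subspaces.

For a proper nonzero coordinate subspace, stability requires
$$
\dim(W\cap l)+\dim(W\cap H)<\dim W,
$$
that is, $l\not\subset W$ and $W\not\subset H$. Thus stability means that all homogeneous coordinates of $l$ and of $H$ are nonzero. The stabilizer in ${\rm PGL}_n$ of the two flags acts simply transitively on such lines $l$. Hence $M$ is the torus of such hyperplanes $H$. Its Picard group is zero, so $\Br(M)=H^2(\Gm^{n-1},\Lambda)$.
\end{proof}

\section{Curves of positive genus}

Let $g\geq1$. By \eqref{chi}, all unstable Harder--Narasimhan strata have positive codimension. So every type of slope $\mu$ with positive rank and nonnegative multiplicities is effective.

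Such a type $b$ is stable if it is primitive. Indeed, if $b$ is not stable, some stack of proper nonzero subobjects dominates $\cM_b$. Then $\chi(a,b-a)\geq0$ for nonzero effective types $a$ and $b-a$. By \eqref{chi}, $b$ involves only one weight at each point. Hence $a$ is proportional to $b$, and $b$ is not primitive.

\begin{lemma}\label{list}
Outside cases {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main}, the set $\Mb\setminus M$ has codimension at least two. Consequently $\Br(M)=\langle\beta\rangle$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by purity and \eqref{upper}.

Suppose $\Mb\setminus M$ contains a prime divisor. This divisor is Cartier at its generic point, so it is the image of a divisor $D_a$ with $a\in\Sigma(v)$. Put $b=v-a$. Since $\chi(a,b)=-1$, both $a$ and $b$ are primitive, hence stable. The image of $D_a$ has dimension at most
$$
2-\chi(a,a)-\chi(b,b)-g=\dim M+\chi(b,a).
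$$
By \eqref{chi}, $\chi(a,b)<0$ implies $\chi(b,a)<0$. Therefore $\chi(b,a)=-1$, and both sides of \eqref{sym} equal $2$. Each parabolic point contributes positively to \eqref{sym}, because $k_i\geq2$.

If $g\geq2$, it follows that $g=2$, $n(a)=n(b)=1$ and $\ell=0$. The slopes are equal, so $d$ is even. This is (a).

Let $g=1$. Suppose that $a$ involves a single weight $\alpha_{i,j_i}$ at each $p_i$. Then \eqref{sym} reads $n(a)e=2$, and $d(a)=n(a)\nu$ is an integer prime to $n(a)$. This is (c). The same applies to $b$.

In the remaining case, $a$ involves at least two weights at some point, and so does $b$. These points contribute at least $n(b)\geq2$ and $n(a)\geq2$ respectively. So they coincide, $\ell=1$, and $n(a)=n(b)=2$. The contribution is $2$ only if $a$ and $b$ involve the same two weights. Equality of slopes then gives $a=b$, which is (b).
\end{proof}

To treat the three cases we need the map in \eqref{loc}. Let $v=a+b$, with $a,b$ nonzero and effective. Let $\cQ$ be the stack of pairs $(A,B)\in\cM_a\times\cM_b$ with $\det A\otimes\det B\cong L$. The map $\det A$ makes $\cQ$ a fibration over $\Pic^{d(a)}(X)$. By Section \ref{stack}, its fibers are connected, with torsion--free cohomology and $H^1=0$. Therefore $H^1(\cQ,\ZZ)\cong\ZZ^{2g}$ is spanned by the slant products $c_1(A)/\gamma$, for $\gamma\in H_1(X,\ZZ)$, and $H^1(\cQ,\Lambda)=H^1(\cQ,\ZZ)\otimes\Lambda$.

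Let $\mathcal L$ be the universal line bundle on $B\Gm$, and $z=c_1(\mathcal L)$. Define
$$
\sigma:B\Gm\times\cQ\longrightarrow\cP^{ss},\qquad(\mathcal L,A,B)\longmapsto A\oplus(B\otimes\mathcal L).
$$
Let $\tau:H^3(\cP^{ss},\ZZ)\to H^1(\cQ,\ZZ)$ be $\sigma^*$ followed by taking the coefficient of $z$.

\begin{lemma}\label{gysin}
The map $\tau$ is an isomorphism, and $\cP\setminus\cP^{ss}$ has codimension at least two. If $a\in\Sigma(v)$ and $b$ is stable, then the endomorphism $\tau\circ f_{a*}$ of $H^1(\cF_a,\ZZ)=H^1(\cQ,\ZZ)$ is the identity when $a\neq b$, and is multiplication by $2$ when $a=b$.
\end{lemma}

\begin{proof}
The coefficient of $z$ in $c_2(A\oplus(B\otimes\mathcal L))$ is $n(b)c_1(A)+(n(b)-1)c_1(B)$. Since $c_1(B)/\gamma=-c_1(A)/\gamma$, we get $\tau(c_2(E)/\gamma)=c_1(A)/\gamma$. Thus both maps in
$$
\ZZ^{2g}\cong H^3(\cP,\ZZ)\longrightarrow H^3(\cP^{ss},\ZZ)\stackrel{\tau}{\longrightarrow}H^1(\cQ,\ZZ)\cong\ZZ^{2g}
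$$
are surjective, and so bijective. An unstable stratum fibers over a Picard variety with connected fibers, so its first cohomology is nonzero. By \eqref{betti} with $q=3$, no such stratum has codimension one.

The last assertion may be checked on the dense open substack of $\cQ$ where $A$ and $B$ are simple and non--isomorphic, since restriction to it is injective on $H^1$. Over $A\oplus B$ the proper map $f_a$ is unramified. If $a\neq b$, its only branch is given by the subobject $A$. The normal line $\Ext^1(A,B)\otimes\mathcal L$ has weight $1$, so the self--intersection formula gives $\tau f_{a*}\eta=\eta$.

If $a=b$, there is a second branch, given by $B$. Its normal line has weight $-1$, and exchanging $A$ and $B$ acts by $-1$ on $H^1(\cQ,\ZZ)$. So it contributes a second copy of $\eta$.
\end{proof}

\subsection*{Cases (a) and (b)}
Here $v=2w$, with $w$ stable and $\chi(w,w)=-1$. This is the only decomposition of $v$ into nonzero effective types. In case (a) that is clear. In case (b), a summand $a$ with multiplicities $x,y\in\{0,1,2\}$ satisfies
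$$
(x-y)(\alpha_{1,1}-\alpha_{1,2})=(x+y)d(w)-2d(a).
$$
If $x\neq y$, the right side is divisible by $x-y$. This is impossible, as $\alpha_{1,1}-\alpha_{1,2}\notin\ZZ$.

Hence $\Sigma(v)=\{w\}$ and $\Sigma(w)=\emptyset$, and $K=0$ by Lemma \ref{split}. By \eqref{loc}, Proposition \ref{residue} and Lemma \ref{gysin}, the group $\Br(M)/\langle\beta\rangle$ is the kernel of multiplication by $2$ on $\Lambda^{2g}$. As $\langle\beta\rangle$ is a direct summand of order two, $\Br(M)\cong(\ZZ/2\ZZ)^{2g+1}$.

\subsection*{Case (c)}
Put $\rho=2/e$. Let $\delta$ be the type of rank $\rho$ and degree $\rho\nu$ whose only weight at $p_i$ is $\alpha_{i,j_i}$. It is primitive of slope $\mu$, and $\chi(\delta,\delta)=0$. The integers $\chi(\delta,v)$ and $\chi(v,\delta)$ are negative by \eqref{chi}, and their sum is $-2$ by \eqref{sym}. So both equal $-1$, and $m=1$. If $\rho=2$, then $\chi(\delta,v)\equiv n$ modulo $2$, so $n$ is odd. In all cases $r_{i,j_i}\geq\rho$. Hence $u=v-\delta$ is effective. It is primitive, and therefore stable.

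For an effective type $a$, formula \eqref{chi} gives $\chi(\delta,a)\leq0$, with equality only for multiples of $\delta$. So whenever $v$ or $u$ is a sum of two effective types, one of them is some $k\delta$, and $\chi$ takes the value $-k$ on the pair in either order. It follows that $\Sigma(v)=\{\delta,u\}$ and $\Sigma(\delta)=\emptyset$. Put $u'=v-2\delta$. Then $\Sigma(u)=\{\delta,u'\}$ if $u'$ is effective, and $\Sigma(u)=\emptyset$ otherwise.

By Lemma \ref{gysin}, the map $H^1(\cF_\delta,\Lambda)\to H^3(\cP^{ss},\Lambda)$ is bijective. So by \eqref{loc} and Proposition \ref{residue}, $\Br(M)$ is an extension of $K$ by $H^1(\cF_u,\Lambda)\cong\Lambda^2$. This subgroup is divisible, and hence
\begin{equation}\label{casec}
\Br(M)\cong\Lambda^2\oplus K .
\end{equation}

The set $\Pi$ consists of $(\delta,u)$ and $(u,\delta)$, together with $(\delta,\delta)$ if $u'$ is effective. The pair $(u,u)$ is excluded because $\chi(\delta,v-2u)>0$. By Lemma \ref{split}, $y_{\delta,u}=y_{u,\delta}=0$. Thus $K=0$ unless $u'$ is effective, which we now assume.

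Let $D,D'\subset\cM_u$ be the divisors of objects with a subobject of type $\delta$ and of type $u'$ respectively. By Atiyah's classification \cite{At}, the determinant identifies the moduli space of objects of type $\delta$ with $\Pic^{d(\delta)}(X)$, and this moduli space is fine. So the projections of $\cF_u$ and $\cF_\delta$ to $\cM_u$ have sections, and are injective on cohomology.

On $\cF_u$, the divisors $D$ and $D'$ pull back to $\Delta_{\delta,u}$ and $\Delta_{u',u}$. On $\cF_\delta$ they pull back to prime divisors, namely $\Gamma_{\delta,\delta}$ and $\nabla_{\delta,u}$. Also $c(u')=2$, and $\cF_{u',u}\to\cF_{u'}$ has degree two, because a general object of type $2\delta$ is a sum of two non--isomorphic simple objects \cite{At}. The equations for $K$ are therefore
\begin{gather*}
2y_{\delta,\delta}=2x_{u',u}=0,\\
x_{\delta,u}[D]+x_{u',u}[D']=0,\qquad y_{\delta,\delta}[D]-x_{\delta,u}[D']=0\qquad\text{in }H^2(\cM_u,\Lambda).
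\end{gather*}
At a sum of simple objects of types $\delta$ and $u'$, the divisors $D,D'$ are smooth. Scaling one summand acts on their normal lines with the opposite weights $\pm1$. This forces $x_{\delta,u}=x_{u',u}=-y_{\delta,\delta}$. Hence $K\cong\ZZ/2\ZZ$ if $\frac12[D+D']=0$ in $H^2(\cM_u,\Lambda)$, and $K=0$ otherwise.

\begin{lemma}\label{parity}
The class $\frac12[D+D']$ vanishes if and only if $N:=n(u)=n-\rho$ is even.
\end{lemma}

\begin{proof}
Fix a stable bundle $A_0$ of type $\delta$. The map $\zeta\mapsto A_0\otimes\zeta$ from $J$ to the moduli space of such bundles is \'etale of degree $\rho^2$. Using a Poincar\'e bundle that is trivial on $\{x_0\}\times J$, form the complexes of parabolic homomorphisms
$$
\cR=R\Hom(A_0\otimes\zeta,E),\qquad\cR'=R\Hom(E,A_0\otimes\zeta)
$$
on $J\times\cM_u$. Both have rank $-1$.

Represent $\cR$ by a map of vector bundles $R^0\to R^1$. The lines in its kernel form the zero scheme of a section of $R^1(1)$ on $\mathbb P(R^0)$. This zero scheme is an \'etale cover of degree $\rho^2$ of the stack of subobjects of type $\delta$. So it is smooth of the expected dimension, and its class pushes forward to $c_2(-\cR)$. The same argument applies to $\cR'$ and quotients of type $\delta$. By Lemma \ref{socle} for $\cM_u$,
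$$
\rho^2[D+D']=\int_J\bigl(c_2(-\cR)+c_2(-\cR')\bigr).
$$

Let $V_-$ be the sum of the bundles $\Hom((A_0\otimes\zeta)_{p_i},\gr_jE_{p_i})$ with $j<j_i$, and let $V_+$ be the sum of those with $j>j_i$. Put $V=V_-\oplus V_+$. Their Chern classes come from $\cM_u$, and $c_1(V_\pm)=\rho\,\omega_\pm$, where $\omega_\pm$ is the corresponding sum of the classes $c_1(\gr_jE_{p_i})$. Let $\cR_0$ be the analogue of $\cR$ for the underlying vector bundles. In $K$--theory we have $\cR=\cR_0-V_-$. Serre duality gives $-\cR'^\vee=\cR_0+V_+=\cR+V$. Consequently
$$
c_2(-\cR)+c_2(-\cR')=c_1(\cR)^2+c_1(\cR)c_1(V)+c_2(V).
$$

By Grothendieck--Riemann--Roch, the K\"unneth decomposition of $c_1(\cR_0)$ is $\lambda+\eta-\rho N[{\rm pt}]$, with $\lambda\in H^2(\cM_u,\ZZ)$ and $\eta\in H^1(J,\ZZ)\otimes H^1(\cM_u,\ZZ)$. The class $\int_J\eta^2$ is twice a product of two classes of degree one. Substituting, we find
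\begin{equation}\label{DD}
\rho^2[D+D']=\rho^2N(\omega_--\omega_+)+2\psi,
\end{equation}
where $\psi$ is an integral class pulled back from the stack of underlying vector bundles.

If $N$ is even, then $\rho=1$, and \eqref{DD} shows that $[D+D']$ is divisible by two.

Let $N$ be odd. By Lemma \ref{gysin}, applied to $u=\delta+u'$, the complement of $\cM_u$ in the stack of all parabolic bundles of type $u$ has codimension at least two. The two stacks therefore have the same $H^2$, and we may evaluate on a curve in the larger one. Fix the underlying bundle, and move one member of the flag at $p_1$ in a pencil, so that $\gr_{j_1}E_{p_1}$ has degree $\pm1$. On this line $\psi$ has degree zero and $\omega_-+\omega_+$ has degree $\mp1$. By \eqref{DD}, $[D+D']$ has odd degree, so $\frac12[D+D']\neq0$.
\end{proof}

The type $u'$ is effective exactly when $r_{i,j_i}\geq2\rho$ for all $i$. Thus $K\neq0$ if and only if $e=2$, $n$ is odd, and $r_{i,j_i}\geq2$ for all $i$. When $e=2$, either $\ell=2$ and $r_{i,j_i}=n-1$, or $\ell=1$ and $r_{1,j_1}=n-2$. For odd $n$ the last condition therefore fails only when $(\ell,n)=(1,3)$. Together with \eqref{casec}, this proves (c) and finishes the proof of Theorem \ref{main}.

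\section{Existence of a universal bundle}

If $m=1$, the gerbe $\cP^s\to M$ is trivial, so $X\times M$ carries a universal parabolic bundle. If $m>1$, it carries none, since $\beta\neq0$. This recovers a known criterion \cite{BY,Ho,BD}.

Proposition \ref{local} shows that, in every genus and for all weights, the obstruction is topological and local. For $m>1$, the bundle $\mathbb P_{x_0}$ is not the projectivization of any topological complex vector bundle, even over the stable part of an arbitrarily small neighborhood of the point $F^{\oplus m}\in\Mb$.

\end{document}
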